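\documentclass{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CI}{\mathbb{C}_\infty}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Fper}{F^{\mathrm{perf}}}
\newcommand{\Fac}{F^{\mathrm{ac}}}
\newcommand{\Fsep}{F^{\mathrm{sep}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Anderson generating functions modulo prime powers]{Anderson generating functions modulo prime powers and the theorems of Maurischat and Perkins}
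\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maurischat and Perkins proved that the Taylor coefficients of Anderson generating functions at the roots of a prime $\pfrak$ generate the $\pfrak$-power torsion extensions of a Drinfeld module. They used this to show directly that the $\pfrak$-adic Galois image lies in the motivic Galois group. We give short proofs of both theorems, for every rank and every prime. The first needs no formula for the Taylor coefficients, and the second needs no difference algebra.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The Anderson generating functions of a Drinfeld module are built from its torsion at one prime, but they determine the torsion and its Galois action at every prime. This article gives elementary proofs of two theorems of Maurischat and Perkins \cite{MP2} which make this precise. We first fix the objects involved.

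Let $A=\Fq[\theta]$ and $K=\Fq(\theta)$, and let $\CI$ be the completed algebraic closure of $\Fq(\!(1/\theta)\!)$. Let $\phi$ be a Drinfeld $A$-module of rank $r$ over any field $F$ with $K\subseteq F\subseteq\CI$. We choose a basis $z_1,\dots,z_r$ of its period lattice $\Lambda=\ker(\exp_\phi)$, and obtain the Anderson generating functions
\[ \omega_j=\sum_{i\geq0}\exp_\phi(z_j/\theta^{i+1})\,t^i \qquad (1\leq j\leq r). \]
Let $\pfrak\in A$ be monic and irreducible of degree $d$, with roots $\zeta=\zeta_1,\dots,\zeta_d\in\CI$. We write $h^{(m)}$ for the $m$-th hyperderivative of $h$ with respect to $t$. Since the Vandermonde matrix $(\zeta_k^l)$ is invertible, there are unique $c_{j,(m),l}\in\CI$ with
\begin{equation}\label{eq:c}
 \omega_j^{(m)}(\zeta_k)=\sum_{l=0}^{d-1}c_{j,(m),l}\,\zeta_k^l \qquad (1\leq k\leq d).
\end{equation}

For the Carlitz module, the fields generated by these values were determined by Angl\`es and Pellarin \cite{AP} and studied further in \cite{MP1}. The result for arbitrary rank is \cite[Theorem~A]{MP2}. We prove it as Thm.~\ref{thm:basis} and Cor.~\ref{cor:field}.

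\begin{thmA}
Let $n\geq0$. The elements $c_{j,(m),l}$ with $1\leq j\leq r$, $0\leq m\leq n$ and $0\leq l<d$ are an $\Fq$-basis of $\phi[\pfrak^{n+1}]$, and
\[ F\bigl(\zeta,\ \omega_j^{(n)}(\zeta_k)\mid 1\leq j\leq r,\ 1\leq k\leq d\bigr)=F(\zeta,\phi[\pfrak^{n+1}]). \]
\end{thmA}

The periods $z_j$ also give a basis of the $\pfrak$-adic Tate module. Let $\varphi_\pfrak(\sigma)\in\GL_r(A_\pfrak)$ be the matrix of $\sigma\in\Gal(\Fsep/F)$ in this basis. The twists of the $\omega_j$ give a rigid analytic trivialization $\Psi$ of the dual $t$-motive of $\phi$. Its Galois group $\Gamma_\Psi\subseteq\GL_r$ is defined over $\Fq(t)$, which is identified with $K$ in the following statement. This is \cite[Theorem~B]{MP2}, and we prove it as Thm.~\ref{thm:motivic}.

\begin{thmB}
With $K_\pfrak$ the $\pfrak$-adic completion of $K$, one has
\[ \varphi_\pfrak(\Gal(\Fsep/F))\subseteq\GL_r(A_\pfrak)\cap\Gamma_\Psi(K_\pfrak). \]
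\end{thmB}

The case $\pfrak=\theta$ is due to Chang and Papanikolas \cite[Thm.~3.5.1]{CP}. Their idea, used in \cite{MP2} and again here, is that Galois automorphisms preserve the algebraic relations among the entries of $\Psi$. The inclusion also follows from the Tannakian theory of $A$-motives and their realizations \cite[Section~6]{HJ}. Maurischat \cite{Ma2} has obtained versions of both theorems for uniformizable Anderson modules, working in the $\pfrak$-adic completion of $A\otimes\CI$.

We start from the formula of Hu and Ou-Yang \cite{HO} for the remainder of $\omega_j$ modulo a polynomial. They showed that the coefficients of the remainders form another basis of the torsion, and recovered the Taylor coefficients computed in \cite{MP2}. We derive their formula from an identity of rational functions, as Hu, Huang and Ma \cite{HHM} do in rank one. The two steps that follow it are where we simplify the existing proofs.

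For Theorem A, the proof in \cite{MP2} computes each $c_{j,(m),l}$ from Pellarin's series for $\omega_j$ and a family of interpolation polynomials, and then analyses these polynomials modulo $\pfrak$. We only observe that the passage from a remainder to its Taylor coefficients is given by an invertible matrix over $\Fq$. The matrix never has to be computed.

For Theorem B, the proof in \cite{MP2} follows the Taylor series at all roots of $\pfrak$ as Frobenius and the Galois group permute them. It returns to the Tate algebra $\TT$ by means of two further results, one on the Frobenius invariants of the fraction field of $\TT$ and one on difference ideals in a tensor product. We work modulo $\pfrak^{n+1}$, so that no root is singled out. To return to $\TT$ we use only that a continuous linear form $\CI\to\Fq$ turns every element of $\TT$ into a polynomial (Lemma~\ref{lem:separated}). Apart from the definitions of the objects, the proofs rely only on the analytic uniformization of $\phi$.

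Section~\ref{sec:generalities} contains the notation and the remainder formula. Theorem A is proved in Section~\ref{sec:coefficients}, which also has an example showing that one root of $\pfrak$ does not always suffice. The Galois action is computed in Section~\ref{sec:galois}, and Theorem B is deduced in Section~\ref{sec:motivic}.

\section{Generalities}\label{sec:generalities}

\subsection{Notation}
In addition to the notation of the introduction, we use the following.
\begin{tabbing}
\hspace*{3cm}\=\kill
$f$, $N$ \> the power $\pfrak^{n+1}$, where $n\geq0$, and its degree $d(n+1)$,\\
$\TT$ \> the ring of series $\sum_{i\geq0} x_it^i$ with $x_i\in\CI$ and $x_i\to0$,\\
$\LL$ \> the fraction field of $\TT$,\\
$\bA$, $\bA_\pfrak$, $\KK_\pfrak$ \> $\Fq[t]$, its completion at $\pfrak(t)$, and the fraction field of $\bA_\pfrak$,\\
$a\mapsto a(t)$ \> the isomorphisms $A\to\bA$ and $A_\pfrak\to\bA_\pfrak$ with $\theta\mapsto t$,\\
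$\Fsep$, $\Fper$, $\Fac$ \> the separable, perfect and algebraic closures of $F$ in $\CI$.
\end{tabbing}

We recall the analytic uniformization of $\phi$ (see \cite[Ch.~4]{Goss}). The map $\exp_\phi:\CI\to\CI$ is continuous, $\Fq$-linear and surjective, and $\exp_\phi(ax)=\phi_a(\exp_\phi(x))$ for $a\in A$. It therefore induces an isomorphism of $A$-modules
\begin{equation}\label{eq:unif}
 (A/f)^r\longrightarrow\phi[f],\qquad (a_1,\dots,a_r)\longmapsto\exp_\phi\Bigl(\sum_j a_jz_j/f\Bigr).
\end{equation}

\subsection{Operations on the Tate algebra}
We let a continuous $\Fq$-linear map $u:\CI\to\CI$ act on $\TT$ by
\[ u\Bigl(\sum x_it^i\Bigr)=\sum u(x_i)t^i. \]
This action is $\bA$-linear. We will use it for $\exp_\phi$, for the Frobenius $\tau:x\mapsto x^q$, and for maps with values in $\Fq$.

The hyperderivatives of $h=\sum x_it^i\in\TT$ are $h^{(m)}=\sum_{i\geq m}\binom imx_it^{i-m}$. Thus $h^{(m)}(\zeta_k)$ is the coefficient of $X^m$ in $h(\zeta_k+X)$.

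\begin{lem}\label{lem:vanishing}
If $h\in f(t)\TT$, then $h^{(m)}(\zeta_k)=0$ for all $m\leq n$ and all $k$. A polynomial $h$ for which all these values vanish is divisible by $f(t)$ as a polynomial.
\end{lem}

\begin{proof}
The values vanish exactly when $h$ has a zero of order at least $n+1$ at each $\zeta_k$. The $\zeta_k$ are distinct, and $f(t)=\prod_k(t-\zeta_k)^{n+1}$.
\end{proof}

\subsection{Anderson generating functions}
For $x\in\CI$ put
\[ G_x=\exp_\phi\Bigl(\frac{x}{\theta-t}\Bigr)=\sum_{i\geq0}\exp_\phi(x/\theta^{i+1})\,t^i\in\TT, \]
so that $\omega_j=G_{z_j}$. This way of writing the series is familiar from the theory of Drinfeld modules over Tate algebras \cite{APT}. For $a\in A$ let
\[ \Delta_a=\frac{a(\theta)-a(t)}{\theta-t}\in A[t], \qquad\text{and write}\qquad \Delta_f=\sum_{i=0}^{N-1}b_it^i. \]
The coefficient $b_i\in A$ is monic of degree $N-1-i$, so $b_0,\dots,b_{N-1}$ is an $\Fq$-basis of $A/f$. The congruence in the next lemma is the remainder formula of \cite{HO}.

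\begin{lem}\label{lem:remainder}
For $z\in\Lambda$ and $a\in A$, one has $G_{az}=a(t)G_z$ and
\begin{equation}\label{eq:remainder}
 G_z\equiv\sum_{i=0}^{N-1}\phi_{b_i}\bigl(\exp_\phi(z/f)\bigr)\,t^i \pmod{f(t)\TT}.
\end{equation}
\end{lem}

\begin{proof}
Applying $\exp_\phi$ to $\frac{ax}{\theta-t}=a(t)\frac{x}{\theta-t}+x\Delta_a$ gives
\[ G_{ax}=a(t)G_x+\exp_\phi(x\Delta_a). \]
For $x=z$ the last term is zero, because $z\Delta_a$ has coefficients in $\Lambda$. For $a=f$ and $x=z/f$ we obtain \eqref{eq:remainder}.
\end{proof}

\section{Taylor coefficients and torsion points}\label{sec:coefficients}

We now compare the $c_{j,(m),l}$ with the coefficients in \eqref{eq:remainder}.

\begin{thm}\label{thm:basis}
The $c_{j,(m),l}$ with $1\leq j\leq r$, $0\leq m\leq n$ and $0\leq l<d$ are an $\Fq$-basis of $\phi[\pfrak^{n+1}]$.
\end{thm}

\begin{proof}
For $h\in\TT$, define $c(h)=(c_{m,l})_{m\leq n,\,l<d}\in\CI^N$ by $h^{(m)}(\zeta_k)=\sum_lc_{m,l}\zeta_k^l$ for all $k$. By Lemma~\ref{lem:vanishing}, the $\CI$-linear map $c$ is zero on $f(t)\TT$ and injective on the polynomials of degree less than $N$. So the square matrix $M$ with columns $c(1),c(t),\dots,c(t^{N-1})$ is invertible. Its entries lie in $\Fq$, since they are the coefficients of the remainders of the polynomials $(t^i)^{(m)}\in\Fq[t]$ modulo $\pfrak(t)$.

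Put $e_{j,i}=\exp_\phi(b_iz_j/f)$. These $rN$ points are an $\Fq$-basis of $\phi[f]$ by \eqref{eq:unif}. By \eqref{eq:remainder},
\[ (c_{j,(m),l})_{m,l}=c(\omega_j)=M\cdot(e_{j,0},\dots,e_{j,N-1})^{\mathrm{tr}} \qquad (1\leq j\leq r). \]
As $M\in\GL_N(\Fq)$, the $c_{j,(m),l}$ are a basis too.
\end{proof}

To generate the torsion field, the hyperderivatives of top order are enough.

\begin{cor}\label{cor:field}
The field $E=F(\zeta,\omega_j^{(n)}(\zeta_k)\mid 1\leq j\leq r,\ 1\leq k\leq d)$ equals $F(\zeta,\phi[\pfrak^{n+1}])$.
\end{cor}

\begin{proof}
All $\zeta_k$ lie in $\Fq(\zeta)$. Hence by \eqref{eq:c}, the field $E$ is generated over $F(\zeta)$ by the $c_{j,(n),l}$, and so $E\subseteq F(\zeta,\phi[f])$. Conversely, $H=E\cap\phi[f]$ is an $A$-submodule of $\phi[f]$ containing the $c_{j,(n),l}$. The other members of our basis lie in $\phi[\pfrak^n]=\phi_\pfrak(\phi[f])$, by the theorem for $n-1$ (there are none if $n=0$). Thus $\phi[f]=H+\phi_\pfrak(\phi[f])$. Iterating gives $\phi[f]=H+\phi_{\pfrak^{n+1}}(\phi[f])=H$.
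\end{proof}

\begin{rem}
It is conjectured in \cite[Rem.~3.8]{MP2} that the values at a single root already generate this field. This fails without a further hypothesis. Take $F=K$, $\phi_\theta=\theta+\tau^2$, $d=2$ and $n=0$, and choose $y_k$ with $y_k^{q^2-1}=\zeta_k-\theta$ for $k=1,2$. The definition of $\omega_j$ gives $\phi_\theta(\omega_j)=t\omega_j$. Evaluating at $\zeta_k\in\FF_{q^2}$, we get $\omega_j(\zeta_k)^{q^2}=(\zeta_k-\theta)\omega_j(\zeta_k)$, that is, $\omega_j(\zeta_k)\in\FF_{q^2}y_k$. By Thm.~\ref{thm:basis}, $\phi[\pfrak]\subseteq\FF_{q^2}y_1+\FF_{q^2}y_2$. Equality holds since $\phi[\pfrak]$ has $q^4$ elements, so $y_2\in\phi[\pfrak]$. But the values at $\zeta_1$ lie in $\FF_{q^2}(\theta,y_1)$. This extension of $\FF_{q^2}(\theta)$ is unramified at $\theta=\zeta_2$, and hence does not contain $y_2$.
\end{rem}

\section{The Galois action modulo prime powers}\label{sec:galois}

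Let $\sigma\in\Gal(\Fsep/F)$. With the convention of \cite{MP2}, the matrix $\cA_\sigma=\varphi_\pfrak(\sigma)\in\GL_r(A_\pfrak)$ is characterized as follows. For every $n$, if $(a_{jk})\in A^{r\times r}$ is congruent to $\cA_\sigma$ modulo $f=\pfrak^{n+1}$, then
\begin{equation}\label{eq:rep}
 \sigma\bigl(\exp_\phi(z_j/f)\bigr)=\exp_\phi(z_j'/f),\qquad\text{where } z_j'=\sum_k a_{jk}z_k.
\end{equation}

We denote classes in $\TT/f(t)\TT$ by a bar. By Lemma~\ref{lem:vanishing}, this ring contains
\[ Q=\Fac[t]/(f(t)), \]
and $Q$ is an $\bA_\pfrak$-algebra through $\bA_\pfrak/(f(t))=\bA/(f(t))$. The automorphism $\sigma$ extends uniquely to $\Fac$, and the extension fixes $\Fper$. Acting on coefficients, it gives a ring automorphism of $Q$ which commutes with $\tau$.

\begin{prop}\label{prop:galois}
Let $\bm\omega=(\omega_1,\dots,\omega_r)^{\mathrm{tr}}$. For all $s\geq0$, the vector $\tau^s(\bar{\bm\omega})$ has entries in $Q$, and
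\[ \sigma\bigl(\tau^s(\bar{\bm\omega})\bigr)=\cA_\sigma(t)\cdot\tau^s(\bar{\bm\omega}). \]
\end{prop}

\begin{proof}
By \eqref{eq:remainder}, $\bar\omega_j\in Q$. Since $\sigma$ commutes with each $\phi_{b_i}$, Lemma~\ref{lem:remainder} and \eqref{eq:rep} give
\[ \sigma(\bar\omega_j)=\sum_i\phi_{b_i}\bigl(\exp_\phi(z_j'/f)\bigr)\,\bar t^{\,i}=\bar G_{z_j'}=\sum_k a_{jk}(t)\,\bar\omega_k. \]
This is the case $s=0$. Now apply $\tau^s$, which is $\bA$-linear and commutes with $\sigma$.
\end{proof}

\begin{rem}
Taking the $m$-th Taylor coefficient at $\sigma(\zeta)$ in the last display, for $m\leq n$, yields
\[ \sigma\bigl(\omega_j^{(m)}(\zeta)\bigr)=\sum_k\bigl(a_{jk}(t)\omega_k\bigr)^{(m)}(\sigma(\zeta)). \]
So the proposition contains the explicit description of the Galois action in \cite[Lemma~4.1 and Prop.~4.2]{MP2}.
\end{rem}

\section{The Galois image in the motivic Galois group}\label{sec:motivic}

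We recall the definitions which enter Theorem B. The rigid analytic trivialization of the dual $t$-motive of $\phi$ used in \cite[\S3.4]{CP} and \cite[Section~5]{MP2} is
\[ \Psi=V^{-1}U^{-1}. \]
Here $U\in\GL_r(\TT)$ is the matrix with columns $\tau(\bm\omega),\dots,\tau^r(\bm\omega)$, and $V$ is a certain matrix in $\GL_r(\Fper)$. Our argument works for any such $V$, and of the invertibility of $U$ it uses only $\det U\neq0$.

Let $Y$ be an $r\times r$ matrix of indeterminates, and let $S$ be the ideal of all $h\in\Fper(t)[Y,\det(Y)^{-1}]$ with $h(\Psi)=0$. The points of $\Gamma_\Psi$ in an $\Fq(t)$-algebra $B$ are
\begin{equation}\label{eq:Gamma}
 \Gamma_\Psi(B)=\bigl\{\cA\in\GL_r(B)\mid h(\Psi\cA)=0\text{ in }\LL\otimes_{\Fq(t)}B\text{ for all }h\in S\bigr\}.
\end{equation}
In \cite{MP2} these equations are read in the subring $\Fper(t)[\Psi,\det(\Psi)^{-1}]\otimes_{\Fq(t)}B$, which gives the same condition. For the identification of $\Gamma_\Psi$ with the Tannakian group of the motive, which we do not use, see \cite{Pa} and \cite[Cor.~7.8]{Ma1}.

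\begin{thm}\label{thm:motivic}
For every $\sigma\in\Gal(\Fsep/F)$, the matrix $\cA_\sigma(t)\in\GL_r(\bA_\pfrak)$ lies in $\Gamma_\Psi(\KK_\pfrak)$.
\end{thm}

Prop.~\ref{prop:galois} will give the required equations modulo every power of $\pfrak(t)$. The next lemma shows that this is enough.

\begin{lem}\label{lem:separated}
In the ring $R=\TT\otimes_\bA\bA_\pfrak$, one has $\bigcap_n\pfrak(t)^nR=0$.
\end{lem}

\begin{proof}
Let $x=\sum_ih_i\otimes a_i$ be in the intersection. Finitely generated $\bA$-submodules of $\bA_\pfrak$ are free, so we may take the $a_i$ linearly independent over $\bA$.

Let $\lambda:\CI\to\Fq$ be continuous and $\Fq$-linear. A null sequence in $\Fq$ is eventually zero, so $\lambda$ induces an $\bA$-linear map $\TT\to\bA$. The element $(\lambda\otimes\mathrm{id})(x)=\sum_i\lambda(h_i)a_i$ of $\bA_\pfrak$ is divisible by all powers of $\pfrak(t)$, and hence is zero. By independence, $\lambda(h_i)=0$ for all $i$.

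Thus every coefficient of $h_i$ is killed by every $\lambda$. But for $y\in\CI^\times$, some linear form on the discrete $\Fq$-vector space $\CI/\{w:|w|<|y|\}$ is nonzero at $y$. So all $h_i$ are zero.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:motivic}]
Let $h\in S$. Choose a nonzero $\delta\in\Fper[t]$ and $e\geq0$ such that
\[ g(Y)=\delta\cdot\det(Y)^e\cdot h(V^{-1}Y^{-1}) \]
lies in $\Fper[t][Y]$. Then $g(U)=0$, and $\sigma$ fixes the coefficients of $g$. For each $n$, Prop.~\ref{prop:galois} shows that the image of $g(\cA_\sigma(t)U)\in R$ in $R/f(t)R=\TT/f(t)\TT$ is
\[ g\bigl(\cA_\sigma(t)\bar U\bigr)=g\bigl(\sigma(\bar U)\bigr)=\sigma\bigl(g(\bar U)\bigr)=0. \]
By Lemma~\ref{lem:separated}, $g(\cA_\sigma(t)U)=0$ in $R$, and therefore in $\LL\otimes_{\Fq(t)}\KK_\pfrak$. In this ring $\delta$ and $\det(\cA_\sigma(t)U)$ are units, so $h(\Psi\cA_\sigma(t)^{-1})=0$. By \eqref{eq:Gamma}, the matrix $\cA_\sigma(t)^{-1}=\cA_{\sigma^{-1}}(t)$ lies in $\Gamma_\Psi(\KK_\pfrak)$. Replacing $\sigma$ by $\sigma^{-1}$ completes the proof.
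\end{proof}

\end{document}
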